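\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.5in,9.0in},centering,letterpaper]{geometry}

\def\F{{\mathbb F}}
\def\bfx{{\mathbf x}}
\def\bfy{{\mathbf y}}
\def\cs{\mathbin{\#}}
\newcommand{\cCFK}{\mathcal{C\!F\!K}}
\newcommand{\cCFL}{\mathcal{C\!F\!L}}
\newcommand{\Uts}[1]{\Upsilon^{\sf Tor}_{#1}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{An elementary proof of the cobordism bounds for the Upsilon torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen and Livingston associated to a knot $K$ a piecewise linear function $\Uts{K}(t)$ that bounds the number of local maxima in a concordance. Their proof rests on a relation of Juh\'asz-Miller-Zemke in the link Floer TQFT. We prove the bound, for cobordisms of any genus, with neither the relation nor the TQFT. The argument moves markings in a grid diagram and takes commutators. We also express $\Uts{K}(t)$ in terms of the minors of the differential and read off its basic properties.
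\end{abstract}

\maketitle

\section{Introduction}

Juh\'asz-Miller-Zemke~\cite{JMZ} showed that the torsion order $\Ord_v(K)$ of knot Floer homology constrains the critical points of knot cobordisms. Allen-Livingston~\cite{AL} extended this invariant to the {\it Upsilon torsion function} $\Uts{K}(t)$, $t\in[0,2]$, which measures how far a boundary in $\cCFK^\infty(K)$ must be pushed up the Upsilon filtration before it bounds. This note gives new proofs of their main results. We begin with the formal properties, \cite[Theorems 1 and 2]{AL}.

\begin{theorem}\label{thm:props} Let $K$ and $J$ be knots in $S^3$.
\begin{enumerate}
\item The function $\Uts{K}$ is nonnegative and piecewise linear on $[0,2]$.
\item $\Uts{K}(2-t)=\Uts{K}(t)=\Uts{-K}(t)$.
\item $\Uts{K\cs J}(t)=\max\{\Uts{K}(t),\Uts{J}(t)\}$.
\item $\Uts{K}(t)=t\Ord_v(K)$ for all sufficiently small $t\ge0$.
\end{enumerate}
\end{theorem}

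All of the topological applications come from one inequality. Cobordisms are smooth, connected, oriented surfaces in $S^3\times[0,1]$.

\begin{theorem}\label{thm:main} If there is a cobordism of genus $g$ from $K_0$ to $K_1$ with $M$ local maxima, then for all $t\in[0,2]$,
\[
\Uts{K_0}(t)\le\max\{Mt,\ \Uts{K_1}(t)\}+2gt .
\]
In particular, if $g=0$ and $\Uts{K_0}(t)>\Uts{K_1}(t)$, then $M\ge\Uts{K_0}(t)/t$.
\end{theorem}

The last sentence is \cite[Theorem 3]{AL}, and for small $t>0$ the inequality is the main theorem of~\cite{JMZ}. A slice disk with $k$ local minima gives a concordance to the unknot with $k-1$ local maxima, so $k>\Uts{K}(t)/t$ for $t>0$, as in \cite[Corollary 4]{AL}. We also recover \cite[Theorem 5]{AL}.

\begin{corollary}\label{cor:crossing} If $K_0$ and $K_1$ are related by changing $c^+$ positive and $c^-$ negative crossings, then
$|\Uts{K_0}(t)-\Uts{K_1}(t)|\le 2t\max\{c^+,c^-\}$ for all $t\in[0,2]$.
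\end{corollary}

The proof in~\cite{AL} has two parts. The algebraic part puts the complex in a canonical form, for rational $t$, and adjoins a root of $v$ to turn $\Uts{K}(t)/t$ into a torsion order. The geometric part is \cite[Proposition 7.2]{JMZ}, which computes the map induced by a cobordism followed by its reverse. That proposition requires the construction and invariance of Zemke's decorated cobordism maps~\cite{Z-tqft}, and through them the naturality theorem of~\cite{JTZ}.

Here the first part is replaced by Lemma~\ref{lem:depth}, which follows directly from the definition. The second is replaced by a computation with two diagonal matrices on a grid complex (Section~\ref{sec:bands}). No map has to be shown independent of choices. The only results from Floer theory used for Theorem~\ref{thm:main} are the grid description of the link Floer complex and the connected sum formula. Theorem~\ref{thm:props} is proved separately in Section~\ref{sec:minors}, by Gaussian elimination.

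\smallskip
\noindent{\bf Earlier work.} The plan of the proof, and the maps $\sigma$ and $\mu$ below, come from the grid proof of the slice genus bound for $\tau$ given by Sarkar~\cite{Sa-tau} and Ozsv\'ath-Stipsicz-Szab\'o~\cite[Chapter 8]{OSS}. The operators in Section~\ref{sec:fusion} are forms of the basepoint and relative homology actions, and the method of finding their relations by differentiation is taken from Sarkar~\cite{Sa-base} and Zemke~\cite{Z-quasi,Z-tqft}. Homology actions were applied to band sums by Ni~\cite{Ni}. The first inequality of Proposition~\ref{prop:fusion} also follows from Zemke's ribbon concordance theorem~\cite{Z-ribbon}, which we do not use. The depth of a complex is Usher's boundary depth~\cite{Us}, a version for maps appears in~\cite{BCS}, and the elimination in Section~\ref{sec:minors} is standard; compare~\cite{UZ}. What this note contributes is the use of Lemmas~\ref{lem:comm} and~\ref{lem:relations} in place of the TQFT.

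\section{A brief review of link Floer complexes and grid diagrams}\label{sec:review}

Let $\F$ be the field of order two and let $R=\F[u,v]$. We write $[f,g]=fg+gf$, and we ignore gradings until Section~\ref{sec:minors}. An oriented link $L=L_0\cup\dots\cup L_m$ has a finitely generated free complex $\cCFL^-(L)$ over
\[
P=\F[u_0,v_0,\dots,u_m,v_m],\qquad u_0=u,\quad v_0=v,
\]
well defined up to homotopy equivalence. It is the filtered complex of~\cite{OS-links}, with the drop in the $i$th Alexander filtration recorded as the exponent of $v_i$. For a knot it is $\cCFK^-(K)$, and inverting $u$ and $v$ gives $\cCFK^\infty(K)$.

The connected sum formula \cite[Section 11]{OS-links} states that $\cCFL^-(L\cs L')\simeq\cCFL^-(L)\otimes_R\cCFL^-(L')$ when the sum is taken along the components numbered $0$. Put $w_j=u_jv_j+uv$, so that $w_0=0$. The genus zero Heegaard diagram of the two-component unlink has two generators, with $\partial x=w_1y$. Let $K\sqcup O_m$ be the split union of $K=L_0$ with an $m$--component unlink. Applying the formula $m$ times, we see that its complex is equivalent to one of the form
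\begin{equation}\label{eq:model}
\big(N\otimes_RP,\ \ d+w_1E_1+\dots+w_mE_m\big),
\end{equation}
where $(N,d)$ is a direct sum of copies of $\cCFK^-(K)$ and the $E_j$ are $R$--linear chain maps of $N$.

\subsection{Grid diagrams} We follow the conventions of~\cite{MOST,OSS}. In particular, a rectangle from a state $\bfx$ to a state $\bfy$ has its southwest and northeast corners in $\bfx$ and its other two corners in $\bfy$. Label each square $q$ of a toroidal grid by a variable $z_q$, and set
\[
\partial\bfx=\sum_{\bfy}\sum_{r}\Big(\prod_{q\subset r}z_q\Big)\bfy ,
\]
where $r$ runs over the empty rectangles from $\bfx$ to $\bfy$. Composites of two empty rectangles that join distinct states cancel in pairs. Those that join a state to itself are the rows and columns, each occurring once \cite[Section 2]{MOST}. Hence $\partial^2$ is multiplication by $\sum_A\prod_{q\subset A}z_q$, summed over all rows and columns $A$.

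Let $D_p$ be the derivative of the matrix $\partial$ with respect to $z_p$. It counts the rectangles containing $p$, with the label of $p$ left out. Differentiating the formula for $\partial^2$ gives
\begin{equation}\label{eq:rowcol}
[\partial,D_p]=\prod_{q\subset\mathrm{row}(p),\ q\ne p}z_q\ +\prod_{q\subset\mathrm{column}(p),\ q\ne p}z_q .
\end{equation}
We may substitute any values for the labels. From now on, unmarked squares have label $1$.

Given a grid diagram for $L$, label each $X$ on $L_i$ by $v_i$ and give every $O$ its own variable, using $u_i$ for one $O$ on $L_i$. The theorem of Manolescu-Ozsv\'ath-Sarkar \cite[Section 3]{MOS} states that this complex is homotopy equivalent over $P$ to $\cCFL^-(L)$. If $V$ and $V'$ label consecutive $O$'s, then $V+V'$ is null-homotopic, by \eqref{eq:rowcol} at the $X$ between them. Setting $V'=V$ gives the mapping cone of $V+V'$ up to homotopy, and so gives two copies of the complex. Repeating this yields the form that we use.

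\begin{proposition}\label{prop:grid} With every $O$ on $L_i$ labeled $u_i$ and every $X$ on $L_i$ labeled $v_i$, the grid complex is homotopy equivalent over $P$ to a finite, nonempty direct sum of copies of $\cCFL^-(L)$. For $L=K\sqcup O_m$ it is therefore equivalent to a complex of the form~\eqref{eq:model}.
\end{proposition}

\section{The filtration and the depth of a chain map}

Fix a real number $t\in[0,2]$. Give the monomial $u^iv^j$ the {\it weight} $\nu(u^iv^j)=(2-t)i+tj$, and let $\Lambda\supset R$ be the ring spanned by the Laurent monomials of nonnegative weight. In this section complexes are finitely generated and free over $\Lambda$; complexes over $R$ are included by extending scalars. Let $C^\infty$ be the result of inverting $u$ and $v$ in $C$. For $a\in C^\infty$, let $\nu(a)$ be the least weight of a monomial in the coordinates of $a$, with $\nu(0)=\infty$. A $\Lambda$--linear map $C\to C'$ cannot decrease $\nu$. In particular, $\nu$ does not depend on the basis of $C$.

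\begin{definition} The {\it depth} $\beta(f)$ of a chain map $f\colon C\to C'$ is the infimum of the $r\ge0$ with the following property: for every boundary $a\in C^\infty$ there is a $b\in (C')^\infty$ with $\partial b=f(a)$ and $\nu(b)\ge\nu(a)-r$. We put $\beta(C)=\beta(\id_C)$.
\end{definition}

The filtration of~\cite{AL} is $\mathcal F^t_s=\{\nu\ge-2s\}$. There $\Uts{K}(t)$ is twice the least $\epsilon$ such that, for all $s$, each boundary lying in $\mathcal F^t_s$ bounds in $\mathcal F^t_{s+\epsilon}$. Thus
\[
\Uts{K}(t)=\beta(\cCFK^-(K)).
\]
(For irrational $t$ the function is defined in~\cite{AL} by continuity. The right side is continuous by Theorem~\ref{thm:minors}, so the equality holds for all $t$.) We abbreviate this number to $\beta(K)$.

\begin{lemma}\label{lem:depth} Depth has the following properties.
\begin{enumerate}
\item $\beta(f+g)\le\max\{\beta(f),\beta(g)\}$, and homotopic maps have equal depth.
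\item $\beta(fg)\le\min\{\beta(f),\beta(g)\}$.
\item $\beta(cf)=\max\{0,\beta(f)-\nu(c)\}$ for each monomial $c\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof} For (1), add the two primitives, and note that a map $[\partial,h]$ has depth $0$ because it sends a boundary $a$ to $\partial h(a)$. For (2), chain maps carry boundaries to boundaries and primitives to primitives without decreasing $\nu$. For (3), $b$ is a primitive of $f(a)$ exactly when $cb$ is a primitive of $cf(a)$, and $\nu(cb)=\nu(c)+\nu(b)$.
\end{proof}

By (2), a map that factors through $C$ has depth at most $\beta(C)$. Together with (1), this shows that $\beta(C)$ is a homotopy invariant and that $\beta(C\oplus C')=\max\{\beta(C),\beta(C')\}$.

\begin{lemma}\label{lem:comm} Let $A_1,\dots,A_m,B_1,\dots,B_m$ be chain maps of $C$ with $[A_j,B_i]\simeq\epsilon_{ij}\,\id$, where $(\epsilon_{ij})$ is an invertible matrix over $\F$. Then $\beta(B_1\cdots B_m)=\beta(C)$.
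\end{lemma}

\begin{proof} After replacing the $A_j$ by linear combinations, we can assume that the matrix is the identity. The Leibniz rule gives $[A_i,\,B_i\cdots B_m]\simeq B_{i+1}\cdots B_m$, so $\beta(B_{i+1}\cdots B_m)\le\beta(B_i\cdots B_m)$ by Lemma~\ref{lem:depth}. The empty product is the identity, and hence $\beta(C)\le\beta(B_1\cdots B_m)\le\beta(C)$.
\end{proof}

\section{Band maps}\label{sec:bands}

Suppose that $L'$ is obtained from $L$ by surgery on $m$ disjoint oriented bands. Shrink each band to a small flat square, with $L$ running down its left side and up its right side. Arrange that $L$ reaches the northwest corner from the west and the southeast corner from the east, and that it runs straight through the other two corners. Now make the rest of the projection rectilinear and generic, with vertical strands on top, as in the usual construction of a grid diagram. An $X$ marks each turn from horizontal to vertical.

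The result is a grid diagram $G$ for $L$ in which each band is a $2\times2$ block with $X$'s in its northwest and southeast squares and no other markings. Surgery exchanges the vertical sides of each band for its horizontal sides. So moving these $X$'s to the northeast and southwest squares gives a diagram $G'$ for $L'$.

Let $C$ and $C'$ be the complexes of $G$ and $G'$ with every $O$ labeled $u$ and every $X$ labeled $v$. They have the same states and the same rectangles. Let $e(\bfx)$ be the number of centers of blocks that belong to $\bfx$. Let $X(r)$ and $X'(r)$ count the $X$'s of $G$ and of $G'$ in a rectangle $r$ from $\bfx$ to $\bfy$. A block contributes to $X'(r)-X(r)$ only if its center is a corner of $r$. It contributes $1$ at a corner in $\bfx$ and $-1$ at a corner in $\bfy$. Therefore
\begin{equation}\label{eq:count}
X'(r)-X(r)=e(\bfx)-e(\bfy).
\end{equation}
This says that
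\[
\sigma\colon C\to C',\quad\sigma(\bfx)=v^{m-e(\bfx)}\bfx,\qquad\text{and}\qquad \mu\colon C'\to C,\quad\mu(\bfx)=v^{e(\bfx)}\bfx,
\]
are chain maps. Both compositions equal $v^m$.

\begin{proposition}\label{prop:bands} If knots $K$ and $K'$ differ by surgery on $m$ disjoint oriented bands, then $\beta(K)\le\beta(K')+mt$.
\end{proposition}

\begin{proof} By Proposition~\ref{prop:grid}, $\beta(C)=\beta(K)$ and $\beta(C')=\beta(K')$. By Lemma~\ref{lem:depth}, $\beta(C)-mt\le\beta(v^m\,\id_C)=\beta(\mu\sigma)\le\beta(C')$.
\end{proof}

\subsection{Fusion with an unlink}\label{sec:fusion} The main step is a sharper estimate for bands that absorb an unlink.

\begin{proposition}\label{prop:fusion} If surgery on $m$ disjoint oriented bands turns $L=K\sqcup O_m$ into a knot $K'$, then
\[
\beta(K)\le\beta(K')\le\max\{mt,\beta(K)\}.
\]
\end{proposition}

We keep the notation above. Proposition~\ref{prop:grid} again gives $\beta(C)=\beta(K)$ and $\beta(C')=\beta(K')$, since each $w_j$ vanishes under the specialization $u_j=u$, $v_j=v$.

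Suppose that the $i$th band joins $L_{a(i)}$ to $L_{b(i)}$. For $1\le i,j\le m$, put $\epsilon_{ij}=\delta_{a(i),j}+\delta_{b(i),j}\in\F$. A vector in the kernel of this matrix is a function on the components of $L$ that vanishes on $L_0$ and agrees at the two ends of each band. The bands connect all the components, so the matrix is invertible.

Let $\wt\partial$ be the differential of $G$ with the labels of Proposition~\ref{prop:grid}. Let $\wt\partial'$ be the differential of $G'$ with the {\it same} labels on the $O$'s and with $v$ on every $X$. Both square to zero, since the row and the column through any $O$ make equal contributions to the square. Let $\wt\Phi_j$ and $\wt\Phi'_j$ be their derivatives with respect to $u_j$, for $1\le j\le m$. Differentiating $\wt\partial^2=0$ and $(\wt\partial')^2=0$ shows that these are chain maps. Let $\wt D_i$ and $\wt D'_i$ be the operators $D_p$ of the two labeled diagrams, where $p$ is the northeast square of the $i$th block. By \eqref{eq:rowcol},
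\begin{equation}\label{eq:null}
[\wt\partial,\wt D_i]=w_{a(i)}+w_{b(i)},\qquad[\wt\partial',\wt D'_i]=u_{a(i)}+u_{b(i)}.
\end{equation}
We remove tildes to indicate the specialization $u_j=u$, $v_j=v$. Then $\Phi_j,D_i$ are chain maps of $C$, and $\Phi'_j,D'_i$ are chain maps of $C'$.

Equation \eqref{eq:count} holds for each rectangle separately. Hence $\sigma\Phi_j=\Phi'_j\sigma$ and $\sigma D_i=vD'_i\sigma$, where the factor $v$ restores the omitted label of $p$. Write $D=D_1\cdots D_m$, and define $D'$, $\Phi$ and $\Phi'$ in the same way. Since $\sigma\mu=v^m$ and $\sigma$ is injective, we obtain
\begin{equation}\label{eq:factor}
D=\mu D'\sigma,\qquad v^m\Phi'=\sigma\Phi\mu .
\end{equation}

\begin{lemma}\label{lem:relations} On $C'$ we have $[\Phi'_j,D'_i]\simeq\epsilon_{ij}\,\id$. On $C$ there are chain maps $E_j$ with $\Phi_j\simeq vE_j$ and $[E_j,D_i]\simeq\epsilon_{ij}\,\id$.
\end{lemma}

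\begin{proof} For the first statement, differentiate the second equation of \eqref{eq:null} with respect to $u_j$ and specialize.

For the second statement, we first pass to the model \eqref{eq:model}, whose differential we call $\partial_0$. Proposition~\ref{prop:grid} provides an equivalence $F$ to the model, with homotopy inverse $F'$ and $FF'=\id+[\partial_0,h]$. Differentiating $F\wt\partial=\partial_0F$ shows that $F$ carries $\wt\Phi_j$ to the derivative of $\partial_0$, up to homotopy. The operator $F\wt D_iF'+(w_{a(i)}+w_{b(i)})h$ satisfies the first equation of \eqref{eq:null} on the model, and it has the same specialization as $F\wt D_iF'$. So we may assume that
\[
\wt\partial=d+\sum_kw_kE_k ,
\]
where $d$ and the $E_k$ have entries in $R$. The derivative with respect to $u_j$ is $v_jE_j$, and so $\Phi_j=vE_j$.

It remains to ``differentiate with respect to $w_j$.'' Write $\bar f\in R$ for the specialization of $f\in P$, and define an $R$--linear map $\lambda_j\colon P\to R$ on monomials by
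\[
\lambda_j(f)=\min\{p_j,q_j\}\,\frac{\bar f}{uv},\qquad f=\prod_{k\ge1}u_k^{p_k}v_k^{q_k}.
\]
Multiplying $f$ by $u_kv_k$ raises the minimum by $\delta_{jk}$. Hence $\lambda_j(w_kf)=\delta_{jk}\bar f$ for all $f\in P$. Apply $\lambda_j$ to each matrix entry of the equation
\[
[d,\wt D_i]+\sum_kw_k[E_k,\wt D_i]=(w_{a(i)}+w_{b(i)})\,\id .
\]
The result is $[d,\lambda_j(\wt D_i)]+[E_j,D_i]=\epsilon_{ij}\,\id$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fusion}] Lemmas~\ref{lem:comm} and~\ref{lem:relations} give $\beta(C)=\beta(D)$ and $\beta(C')=\beta(\Phi')$. By \eqref{eq:factor}, $D$ factors through $C'$, so $\beta(C)\le\beta(C')$. The other half of \eqref{eq:factor} and Lemma~\ref{lem:depth} give
\[
\beta(C')-mt\le\beta(v^m\Phi')\le\beta(\Phi)=\beta(v^mE_1\cdots E_m)\le\max\{0,\beta(C)-mt\}.\qedhere
\]
\end{proof}

\section{Cobordisms}

\begin{proof}[Proof of Theorem~\ref{thm:main}] Let the cobordism have $m$ local minima, and hence $m+M+2g$ saddles. Without changing these numbers, it can be isotoped so that the minima come first, the saddles lie at one level, and the maxima come last \cite[Lemma 2.1]{Sa-tau}. Thus surgery on $m+M+2g$ disjoint oriented bands turns $K_0\sqcup O_m$ into $K_1\sqcup O_M$.

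Because the surface is connected, some $m$ of the bands join the components of $K_0\sqcup O_m$ into a knot $K'_0$. The remaining bands are attached to this knot, so they also form a connected surface. Viewing them from the other end, we find $M$ of them that join the components of $K_1\sqcup O_M$ into a knot $K'_1$. The last $2g$ bands turn $K'_0$ into $K'_1$. By Propositions~\ref{prop:bands} and~\ref{prop:fusion},
\[
\beta(K_0)\le\beta(K'_0)\le\beta(K'_1)+2gt\le\max\{Mt,\beta(K_1)\}+2gt.\qedhere
\]
\end{proof}

\noindent{\bf Comments.} A reader who grants the relation $v^MF'F\simeq v^{M+2g}$ of~\cite{JMZ}, where $F$ and $F'$ are induced by the cobordism and its reverse, needs only Lemma~\ref{lem:depth}. Taking depths gives $\beta(K_0)-(M+2g)t\le\max\{0,\beta(K_1)-Mt\}$.

If a cobordism has neither maxima nor minima, then Theorem~\ref{thm:main} applies in both directions and gives $|\beta(K_0)-\beta(K_1)|\le2gt$. The corresponding statement in \cite[Section 5]{AL} mentions only maxima. Minima must be excluded too, as a ribbon concordance from the unknot to the square knot shows.

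\subsection{Crossing changes}

\begin{proof}[Proof of Corollary~\ref{cor:crossing}] As in~\cite{AL}, we build a cobordism of genus $c=\max\{c^+,c^-\}$ with no maxima or minima. Adding changes at kinks, we can assume that $c^+=c^-=c$. By general position the changes occur in disjoint balls, so they can be made in any order. It is then enough to realize two changes of opposite sign on a knot $K$ by two oriented band moves.

The two changes are band sums of $K$ with meridians $\gamma_1$ and $\gamma_2$, along short bands $b_1$ and $b_2$. The meridians link $K$ with opposite signs, so they form the oriented boundary of a thin tube around an arc of $K$. Choose the arc that misses the foot of $b_1$, and consider the link $(K\cs_{b_1}\gamma_1)\cup\gamma_2$. Surgery on $b_2$ gives the changed knot. The band move that slits the tube lengthwise turns the tube into a disk, and so gives back $K$.
\end{proof}

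\section{Minors and the basic properties}\label{sec:minors}

We use the following facts from \cite[Section 3]{OS-knots}. The complex $C=\cCFK^-(K)$ is bigraded, with $u$, $v$ and $\partial$ of degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. Exchanging $u$ and $v$ preserves its homotopy type, and its dual is the complex of $-K$. Setting $u=0$ and $v=1$ gives a complex with homology $\widehat{HF}(S^3)=\F$.

By the last fact, $C$ has odd rank $2\rho+1$, and $\partial$ has rank $\rho$ both before and after setting $u=0$. By the bigrading, each minor of $\partial$ in a homogeneous basis is zero or a monomial. Let $\Delta_k(t)$ be the least weight of a nonzero $k\times k$ minor, with $\Delta_k=0$ for $k\le0$.

\begin{theorem}\label{thm:minors} For all real $t\in[0,2]$ we have $\beta(K)=\Delta_\rho(t)-\Delta_{\rho-1}(t)$.
\end{theorem}

\begin{proof} Work over $\Lambda$, and suppose that $\partial\ne0$. Choose a nonzero entry $c$ of least weight, say the coefficient of $y$ in $\partial x$. Then $x\ne y$ by the grading, and $c$ divides every entry. Let $\phi$ be the $y$--coordinate and put $\psi=c^{-1}\phi\partial$. The map $(\psi,\phi)$ sends $x$ and $c^{-1}\partial x$ to the standard basis of $\Lambda^2$. Its kernel is a subcomplex with homogeneous basis $z+\psi(z)x$, where $z$ runs over the generators other than $x$ and $y$. So a summand $\Lambda\xrightarrow{c}\Lambda$ splits off, and by induction
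\begin{equation}\label{eq:split}
C\otimes_R\Lambda\cong\Lambda\oplus A_K,\qquad A_K=\bigoplus_{k=1}^\rho\big(\Lambda\xrightarrow{\ c_k\ }\Lambda\big),
\end{equation}
for monomials $c_k$ with $\nu(c_1)\le\dots\le\nu(c_\rho)$. This complex has depth $\nu(c_\rho)$. By the Cauchy-Binet formula, a change of basis over $\Lambda$ preserves $\Delta_k(t)$. Hence $\Delta_k(t)=\nu(c_1)+\dots+\nu(c_k)$.
\end{proof}

We can now prove Theorem~\ref{thm:props}. If $\rho=0$, then $C=R$ and each statement is immediate, so we assume $\rho\ge1$.

\subsection{Piecewise linearity and symmetry} Depth is nonnegative by definition, and each $\Delta_k$ is the minimum of finitely many linear functions. This proves (1). Exchanging $u$ and $v$ exchanges $t$ and $2-t$, and a matrix has the same minors as its transpose. This proves (2).

\subsection{Connected sums} By \eqref{eq:split}, the complex of $K\cs J$ over $\Lambda$ is equivalent to $\Lambda\oplus A_K\oplus A_J\oplus(A_K\otimes A_J)$. Every $c_k$ divides $c_\rho$, so multiplication by $c_\rho$ is null-homotopic on $A_K$, and therefore on $A_K\otimes A_J$. Lemma~\ref{lem:depth} gives $\beta(A_K\otimes A_J)\le\nu(c_\rho)=\beta(K)$. This proves (3).

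\subsection{Small values of $t$} By definition, $\Ord_v(K)$ is the least $n$ for which $v^n$ annihilates the torsion of $H(C/uC)$. This is also the torsion of the cokernel of $\partial|_{u=0}$. The nonzero minors of that matrix are the minors of $\partial$ that are powers of $v$. For $0\le k\le\rho$, let $v^{n_k}$ be the least such minor of size $k$. The Smith normal form over $\F[v]$ gives $\Ord_v(K)=n_\rho-n_{\rho-1}$. Every other nonzero minor of $\partial$ is divisible by $u$ and so has weight at least $2-t$. Thus $\Delta_k(t)=tn_k$ for small $t\ge0$, which proves (4).\qed

\begin{example} The complex of $T(3,4)$ has generators $a,b,c,d,e$, with $\partial b=ua+v^2c$ and $\partial d=u^2c+ve$. Its nonzero $2\times2$ minors are $u^3$, $uv$ and $v^3$. On $[0,1]$ we get $\Delta_1=t$ and $\Delta_2=\min\{3t,2\}$, so $\Uts{T(3,4)}(t)=\min\{2t,2-t\}$. The values $1$ at $t=1/2$ and $8/7$ at $t=6/7$ agree with \cite[Appendix B]{AL}.
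\end{example}

\end{document}
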